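\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\h}{\mathrm{hom}}
\newcommand{\Geff}{G^c_{\mathrm{eff}}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\noindent{\Large\bf The effective toughness of brittle composites in Griffith's theory}

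\vspace{24pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
A crack grows along a straight line, by Griffith's criterion, in a finely heterogeneous elastic body. For periodic two-phase laminates Negri proved that a subsequence of the evolutions converges to a Griffith evolution, and left open whether its effective toughness is constant. In the anti-plane setting we prove that it is a material constant, given by a cell formula, and that the whole family converges. This holds for every periodic composite with uniformly elliptic measurable coefficients, and for stationary composites which are ergodic along the crack. For Negri's laminates we compute the constant for all values of the parameters. In plane strain, under a regularity assumption, we prove that the effective toughness depends only on the mode mixity, and we show by an example that it need not be constant.}

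\section*{Introduction}

The limit of a family of energies does not determine the limit of the evolutions which they drive. For instance, if the toughness oscillates periodically along a crack path in an elastically homogeneous body, the limit energy contains its mean, while a crack obeying Griffith's criterion has to overcome its maximum. If the stiffness oscillates too, then so does the energy release, and the interaction of the two oscillations has to be understood. No such interaction occurs for evolutions by global minimization, where bulk and surface energies homogenize separately \cite{GP}.

The problem was studied by Negri \cite{N} for a crack crossing a periodic laminate of two materials $A$ and $B$. Let $\eps$ be the period, $\G_\eps$ the energy release and $G^c_\eps$ the toughness. His main theorem says that a subsequence of the evolutions converges to a Griffith evolution for the homogenized energy release $\G_\h$ and for the toughness defined by
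\begin{equation}\label{e.negri}
 \frac{\G_\h(l)}{\Geff(l)}=\Gamma\text{-}\liminf_{\eps\to0}\frac{\G_\eps}{G^c_\eps}(l).
\end{equation}
So defined, $\Geff$ may depend on the tip position $l$, the domain, the load and the subsequence. It is computed in \cite{N} when the two anti-plane stiffness matrices $\mathrm{diag}(\mu_{A,1},\mu_{A,2})$ and $\mathrm{diag}(\mu_{B,1},\mu_{B,2})$ have the same determinant. Whether it is constant in general is left open there.

\medskip
In mechanics, Hossain et al.\ \cite{HHBB} proposed to define the effective toughness as the largest macroscopic energy release met under a steadily moving boundary condition, and studied it numerically. Hsueh et al.\ \cite{HABRB} separate two causes of toughening in laminates. One is the fluctuation of the stress, which for small contrast can be computed by the method of Gao \cite{Gao}. The other is the loss of stress intensity at a compliant-to-stiff interface, a classical effect \cite{ZW,RB}. A definition of this kind gives a material property only if the same number governs the crack in every specimen and under every load.

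\medskip
We prove that in the anti-plane setting this is always the case. To every uniformly elliptic measurable stiffness we associate a measure $\nu$ on the crack line, which records the energy released by a semi-infinite crack in the whole plane. Let $q$ be the density of its absolutely continuous part. For a composite of period one, Theorem \ref{t.main} shows that the whole family of evolutions converges to the Griffith evolution with the constant toughness
$$
 \Geff=\nu([0,1])\,\esssup_{(0,1)}\frac{G^c}{q}\in(0,+\infty].
$$
Neither a layered structure nor regularity is assumed. The theorem also covers stationary ergodic composites, with no mixing rate. For the laminates of \cite{N} we find that $\Geff=+\infty$ in all the cases which were not computed there (Theorem \ref{t.lam}).

The main step is an exact factorization $-d\E=k^2\,d\nu$ of the derivative of the elastic energy (Theorem \ref{t.fact}). The domain and the load enter only through $k$, which is H\"older continuous with bounds independent of the microstructure. All the oscillations are thus carried by $\nu$. We obtain $k$, a generalized stress intensity factor, from the boundary Harnack principle \cite{CFMS,DS}; for the usual factor with H\"older coefficients see \cite{CL}. Random media are then handled by the subadditive ergodic theorem, as in \cite{DM}.

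In plane strain the answer to Negri's question is negative: we give a smooth periodic composite, with constant toughness, whose effective toughness is different in modes I and II (Proposition \ref{p.ex}). The correct statement is that $\Geff$ is a function of the mode mixity, again given by a cell formula (Theorem \ref{t.plane}). We prove this for periodic tensors which are Lipschitz in the direction of the crack near its path, and for all two-phase isotropic laminates orthogonal to the crack. The first class contains horizontal laminates, which \cite{N} treats in the anti-plane setting only. For general measurable tensors we obtain only that the cell formula is a lower bound. The proof uses elastic analogues of the corner correctors of Josien, Raithel and Sch\"affner \cite{JRS}, built by the large-scale regularity method of \cite{AL,AS}.

\tableofcontents

\section{Anti-plane composites with horizontal crack}

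Let $\Omega=(0,L)\times(-H,H)$, $K_l=[0,l]\times\{0\}$ and $L_0\in(0,L)$. We identify $s\in\R$ with the point $(s,0)$ and write $\Sigma_s=(-\infty,s]\times\{0\}$. The Dirichlet boundary $\partial_D\Omega$ is relatively open in $\partial\Omega$ and meets both $\{x_2>0\}$ and $\{x_2<0\}$. The datum is $g\in H^1(\Omega\setminus K_{L_0})$, and
$$
 \V_l=\{\varphi\in H^1(\Omega\setminus K_l):\varphi=0\text{ on }\partial_D\Omega\},\qquad l\in[L_0,L].
$$
The letters $I,J$ denote compact intervals of positive length, and always $I\subset[L_0,L)$.

\subsection{Energy release and quasi-static evolution}\label{s.evol}

The stiffness $\C$ is a measurable field of symmetric matrices on $\R^2$, with eigenvalues in $[\Lambda^{-1},\Lambda]$. The toughness $G^c:\R\to[\Lambda^{-1},\Lambda]$ is measurable. Let
$$
 \E(l)=\min\Big\{\tfrac12\int_{\Omega\setminus K_l}\C\nabla u\cdot\nabla u\,dx:\ u\in g+\V_l\Big\},
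$$
with minimizer $u_l$. Since $\E$ is non-increasing, the energy release $\G=-\E'$ exists a.e. A subscript $\eps$ refers to $\C_\eps=\C(\cdot/\eps)$ and $G^c_\eps=G^c(\cdot/\eps)$. If $\C_\eps$ H-converges to a constant matrix $\C_\h$, it is classical that $\E_\eps\to\E_\h$ pointwise and that $\G_\h$ is continuous in $[L_0,L)$.

The boundary condition at time $t\in[0,T)$ is $f(t)g$, with $f$ continuous, strictly increasing and $f(0)=0$. The crack advances up to the first energy barrier:
\begin{equation}\label{e.ell}
 \ell_\eps(t)=\max\{l\in[L_0,L]:\ f^2(t)\,\G_\eps\ge G^c_\eps\ \text{a.e.\ in }(L_0,l)\}.
\end{equation}
Equivalently, $[L_0,\ell_\eps(t)]$ is the largest interval starting at $L_0$ on which the total energy $f^2(t)\E_\eps(l)+\int_{L_0}^lG^c_\eps$ is non-increasing. When $\G_\eps/G^c_\eps$ is continuous outside a finite set, as for laminates, this is the evolution of \cite[\S1.2]{N} and \cite{NO}.

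Given a continuous $\gamma:[L_0,L)\to[0,+\infty)$, put $\gamma(L)=0$ and
$$
 \ell_\gamma(t)=\max\{l\in[L_0,L]:\ f^2(t)\gamma\ge1\text{ in }(L_0,l)\}.
$$
By \cite[\S1.2]{N}, this is the unique non-decreasing, right continuous function starting from $L_0$ such that
\begin{itemize}
\item[i)] $f^2(t)\gamma(\ell_\gamma(t))\le1$;
\item[ii)] if the inequality is strict, the right derivative of $\ell_\gamma$ at $t$ vanishes;
\item[iii)] $f^2(t)\gamma\ge1$ in $[\ell^-_\gamma(t),\ell_\gamma(t))$ at every jump time $t$.
\end{itemize}
For $\gamma=\G_\h/\Geff$ these conditions are Griffith's criterion with toughness $\Geff$. Convergence to $\ell_\gamma$ depends only on the quantities
\begin{equation}\label{e.m}
 m_\eps(I)=\essinf_I\frac{\G_\eps}{G^c_\eps}=\inf_{[a,b]\subset I}\frac{\E_\eps(a)-\E_\eps(b)}{\int_a^bG^c_\eps}.
\end{equation}
The two expressions agree by Lebesgue's theorem on monotone functions.

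\begin{lemma}\label{l.evol}
Assume that $m_\eps(I)\to\min_I\gamma$ for every $I$. Then, for $0<t<T$,
$$
 \ell^-_\gamma(t)\le\liminf_{\eps\to0}\ell_\eps(t)\le\limsup_{\eps\to0}\ell_\eps(t)\le\ell_\gamma(t).
$$
In particular $\ell_\eps\to\ell_\gamma$ at every continuity point of $\ell_\gamma$, and weakly$^*$ in $BV(0,T)$.
\end{lemma}

\begin{proof}
Let $l\in(L_0,L)$ and $I=[L_0,l]$. Then $\ell_\eps(t)\ge l$ if and only if $f^2(t)m_\eps(I)\ge1$. If $l>\ell_\gamma(t)$ then $f^2(t)\min_I\gamma<1$, so $\ell_\eps(t)<l$ for small $\eps$. If $l<\ell^-_\gamma(t)$ then $f^2(\tau)\min_I\gamma\ge1$ for some $\tau<t$. Hence $f^2(t)\min_I\gamma>1$, and $\ell_\eps(t)\ge l$ for small $\eps$.
\end{proof}

For laminates the assumption of the lemma gives the $\Gamma$-convergence of $\G_\eps/G^c_\eps$ to $\gamma$. The effective toughness found below therefore agrees with \eqref{e.negri} wherever $\G_\h\neq0$.

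\subsection{Energy released by a semi-infinite crack}

Here and in \S\ref{s.fact} no structure is assumed on $\C$. We work with stress functions, whose equation has the matrix $\A=\C/\det\C$. For a disc $B$, or for $B=\R^2$, let
$$
 \X_s(B)=\{v\in H^1_{\rm loc}(B):\ v=0\text{ on }\Sigma_s,\ \dv(\A\nabla v)=0\text{ in }B\setminus\Sigma_s\}.
$$
These functions are continuous. We call $v$ positive if $v>0$ outside $\Sigma_s$. In this subsection the constants $c$, $\alpha\in(0,1)$, and those implied by $\simeq$, depend only on $\Lambda$.

The map $re^{i\theta}\mapsto re^{i\theta/2}$ sends a slit disc to a half disc and preserves uniform ellipticity in divergence form. It turns the estimates of Caccioppoli and De Giorgi, the Carleson estimate, and the boundary Harnack principle \cite{CFMS,DS} into the following statement.

\begin{lemma}\label{l.bhp}
Let $v,h\in\X_s(B_{2r})$ with $h$ positive, all discs being centred at $s$. Then:
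\begin{itemize}
\item[(a)] $\|\nabla v\|_{L^2(B_r)}\le c\sup_{B_{2r}}|v|$ and $\sup_{B_r}|v|\le c\|\nabla v\|_{L^2(B_{2r})}$. Moreover, $\sup_{B_\rho}|v|\le c(\rho/r)^\alpha\sup_{B_r}|v|$ for $\rho\le r$.
\item[(b)] $\sup_{B_r}h\le c\,h(s+r)$.
\item[(c)] The limit $k=\lim_{x\to s}v(x)/h(x)$ exists. With $M=\sup_{B_{2r}}|v|/h(s+r)$,
$$
 |k|\le cM,\qquad |v(x)-kh(x)|\le cM\,(|x-s|/r)^\alpha\,h(x)\quad\text{in }B_r .
$$
\end{itemize}
\end{lemma}

\begin{lemma}\label{l.h}
For each $s$ there is a positive $h_s\in\X_s(\R^2)$, unique up to a factor. It is unbounded, and
\begin{equation}\label{e.har}
 \sup_{B_{4r}(s)}h_s\simeq h_s(s+r')\qquad\text{for }r/2\le r'\le 4r .
\end{equation}
\end{lemma}

\begin{proof}
Take positive elements of $\X_s(B_R(s))$ equal to $1$ at $s+1$. By Harnack's inequality, (a) and (b), a subsequence converges as $R\to\infty$ to a positive $h_s$. Estimate \eqref{e.har} follows from (b) and Harnack's inequality, and $h_s$ is unbounded by the last estimate in (a).

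If $h'$ is another positive solution, (c) and \eqref{e.har} give $(h_s/h')(s+1)\le c\,(h_s/h')(s+r)$ for $r>1$. So the number $M$ in (c), for $v=h'$ and $h=h_s$, stays bounded as $r\to\infty$. Thus $h'=kh_s$.
\end{proof}

Write $\|z\|_{\A}^2=\frac12\int_{\R^2}\A\nabla z\cdot\nabla z\,dx$. Let $a<b$, $d=b-a$ and $v\in\X_a(B_{4d}(a))$. We denote by $Zv=Z_{ab}v$ the minimizer of $\|z\|_{\A}$ among the $z\in H^1_{\rm loc}(\R^2)$ with $z=0$ on $\Sigma_a$ and $z=v$ on $[a,b]$. The map $Z$ is linear and $v-Zv$ belongs to $\X_b$. Moreover
\begin{equation}\label{e.Z}
 \sup_{\R^2}|Zv|\le\max_{[a,b]}|v|,\qquad c^{-1}\min_{[a+d/2,b]}|v|\le\|Zv\|_{\A}\le c\sup_{B_{4d}(a)}|v| .
\end{equation}
The first inequality follows by truncation. For the last one, use a cut-off of $v$ as a competitor and apply (a). For the middle one, note that $Zv$ takes the values $0$ and $v(a+r)$ on the circle $\partial B_r(a)$, and integrate over $d/2<r<d$.

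The function $h_a-Zh_a\in\X_b(\R^2)$ is unbounded and its negative part $w$ is bounded. Testing the equation with $\eta^2w$ gives $\int\eta^2|\nabla w|^2\le c\sup w^2\int|\nabla\eta|^2$. With logarithmic cut-offs $\eta\nearrow1$ we get $w=0$. So $h_a-Zh_a$ is a positive multiple of $h_b$. Having fixed $h_0$, we can therefore normalize each $h_s$, in exactly one way, so that $h_s-h_0$ is bounded. Then $h_a-h_b=Z_{ab}h_a\ge0$ for all $a<b$, and we define
\begin{equation}\label{e.nu}
 \nu([a,b])=\|h_a-h_b\|^2_{\A}.
\end{equation}

\begin{lemma}\label{l.nu}
Formula \eqref{e.nu} defines a doubling measure on $\R$ without atoms, determined by $\C$ up to a positive factor. Moreover, with $d=b-a$,
\begin{equation}\label{e.comp}
 \nu([a,b])^{1/2}\simeq h_a(b)\simeq h_b(b+d).
\end{equation}
\end{lemma}

\begin{proof}
Let $a<b<b'$. Since $h_b-h_{b'}$ vanishes on $\Sigma_b$, it is orthogonal to the minimizer $h_a-h_b$. Hence $\nu$ is additive.

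The first relation in \eqref{e.comp} follows from \eqref{e.Z} and \eqref{e.har}. Next, $h_b(b+d)\le h_a(b+d)\le c\,h_a(b)$. Conversely, by \eqref{e.Z}, (a) and (b),
$$
 h_a-h_b\le\max_{[a,b]}h_a\le cN^{-\alpha}h_a(a+Nd)\qquad\text{for }N\ge2 .
$$
For a large $N=N(\Lambda)$ this gives $h_b(a+Nd)\ge\frac12h_a(a+Nd)$, and \eqref{e.har} yields $h_b(b+d)\ge c^{-1}h_a(b)$.

By \eqref{e.comp}, $\nu([a,b])\simeq\nu([b,b+d])$. So each half of an interval carries at most a fixed fraction, less than one, of its mass. The distribution function of $\nu$ is therefore continuous, and $\nu$ is a doubling measure.
\end{proof}

We denote by $q$ the density of the absolutely continuous part of $\nu$. If $\C$ is constant then $h_0$ is homogeneous of degree $1/2$, $h_s=h_0(\cdot-s)$, and $\nu$ is a multiple of the Lebesgue measure.

\subsection{Factorization of the energy release}\label{s.fact}

\begin{theorem}\label{t.fact}
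Normalize $\nu([0,L])=1$. There is a function $k:[L_0,L)\to\R$ such that
$$
 \E(a)-\E(b)=\int_a^bk^2\,d\nu\quad\text{for }L_0\le a<b<L,\qquad \|k\|_{C^{0,\alpha}(I)}\le c,
$$
where $\alpha=\alpha(\Lambda)$ and $c$ depends only on $\Lambda$, $\Omega$, $I$ and $g$. In particular $\G=k^2q$ a.e.
\end{theorem}

\begin{proof}
Let $\T_l$ be the space of the $\tau\in L^2(\Omega;\R^2)$ with $\int\tau\cdot\nabla\varphi=0$ for all $\varphi\in\V_l$. It contains $\nabla^\perp\psi$ whenever $\psi\in H^1(\Omega)$ has compact support and vanishes on $K_l$. It also contains the stress $\sigma_l=\C\nabla u_l$, which is thus divergence free in $\Omega$ with no normal component on $K_l$. Hence $\sigma_l=\nabla^\perp v_l$, with $v_l\in H^1(\Omega)$ and $v_l=0$ on $K_l$. Since $\C^{-1}\xi^\perp\cdot\zeta^\perp=\A\xi\cdot\zeta$, we have $\dv(\A\nabla v_l)=0$ outside $K_l$. By minimality, $\|\nabla v_l\|_{L^2(\Omega)}\le c$.

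Fix $r_0$ with $B_{4r_0}(l)\subset\Omega$ for $l\in I$. By Lemma \ref{l.nu}, $h_l(l+r_0)\simeq1$ on $I$. By Lemma \ref{l.bhp} the limit
$$
 k(l)=\lim_{x\to l}\frac{v_l(x)}{h_l(x)}
$$
exists and $|k|\le c$ on $I$. In what follows $[a,b]\subset I$, $d=b-a\le r_0/4$ and $Z=Z_{ab}$.

\smallskip
{\bf I.} We claim that, with $\delta=c/\log(r_0/2d)$,
\begin{equation}\label{e.loc}
 (1+\delta)^{-1}\|Zv_a\|_{\A}\le(\E(a)-\E(b))^{1/2}\le(1+\delta)\|Zv_a\|_{\A}.
\end{equation}
Let $\tau=\sigma_a-\sigma_b$. Since $u_a-u_b\in\V_b$, we have $\E(a)-\E(b)=\frac12\int_\Omega\C^{-1}\tau\cdot\tau$, and $\C^{-1}\tau$ is orthogonal to $\T_b$. So $\tau$ minimizes this integral in $\sigma_a+\T_b$.

Let $\eta$ be the logarithmic cut-off equal to $1$ in $B_{2d}(a)$ and to $0$ outside $B=B_{r_0}(a)$. If $z$ vanishes on $\Sigma_a$, Poincar\'e's inequality on circles gives $\int_Bz^2|x-a|^{-2}\le4\int_B|\nabla z|^2$. Hence
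$$
 \|\eta z\|^2_{\A}\le(1+\delta)^2\,\tfrac12\int_B\A\nabla z\cdot\nabla z\,dx .
$$
The function $\eta(v_a-v_b)$ competes in the definition of $Zv_a$, which gives the first inequality in \eqref{e.loc}. For the second it suffices to see that $\T_b$ contains
$$
 \nabla^\perp(\eta Zv_a)-\sigma_a=\nabla^\perp\big(\eta(Zv_a-v_a)\big)-\big(\sigma_a-\nabla^\perp(\eta v_a)\big).
$$
The first term is in $\T_b$ because $\eta(Zv_a-v_a)$ vanishes on $K_b$. The second is in $\T_a$ and vanishes near $[a,b]$, so it is in $\T_b$ too.

\smallskip
{\bf II.} Let $z=v_a-k(a)h_a$. By Lemma \ref{l.bhp}(c) and \eqref{e.har},
\begin{equation}\label{e.z}
 |z|\le c\,d^\alpha h_a(b)\quad\text{in }B_{4d}(a).
\end{equation}
By \eqref{e.Z} and \eqref{e.comp} it follows that $\|Zv_a-k(a)(h_a-h_b)\|_{\A}\le c\,d^\alpha\nu([a,b])^{1/2}$. With \eqref{e.loc} we obtain, uniformly in $I$,
\begin{equation}\label{e.inf}
 \E(a)-\E(b)=\big(k(a)^2+o(1)\big)\,\nu([a,b])\quad\text{as }d\to0 .
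\end{equation}

{\bf III.} Write
$$
 v_b-k(a)h_b=w+(z-Zz),\qquad w=v_b-v_a+Zv_a .
$$
Both $w$ and $z-Zz$ belong to $\X_b(B_{4r_0}(b))$. By \eqref{e.loc}, \eqref{e.Z} and Lemma \ref{l.bhp}(a) we have $\|\nabla w\|_{L^2(\Omega)}\le c\|Zv_a\|_{\A}\le c\,d^\alpha$. Lemma \ref{l.bhp}, at scale $r_0$, then gives $|\lim_{x\to b}w/h_b|\le c\,d^\alpha$.

By \eqref{e.z}, \eqref{e.Z} and \eqref{e.comp} we have $|z-Zz|\le c\,d^\alpha h_b(b+d)$ in $B_{2d}(b)$. Lemma \ref{l.bhp}(c), at scale $d$, gives $|\lim_{x\to b}(z-Zz)/h_b|\le c\,d^\alpha$.

Therefore $|k(b)-k(a)|\le c\,d^\alpha$. Summing \eqref{e.inf} over finer and finer partitions proves the integral formula.
\end{proof}

\subsection{Effective toughness and homogenization of Griffith's criterion}

For an interval $J\subset\R$ define
\begin{equation}\label{e.S}
 S(J)=\nu(J)\,\esssup_J\frac{G^c}{q}=\sup_{J'\subset J}\frac{\nu(J)}{\nu(J')}\int_{J'}G^c\,ds\ \in(0,+\infty].
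\end{equation}
This number does not depend on the normalization of $\nu$, and $S(J)\ge\int_JG^c$. It is monotone and superadditive in $J$, since $\nu$ is additive and the essential supremum is monotone.

Now let $\C$ and $G^c$ depend also on a point $\omega$ of a probability space, jointly measurably and with a fixed $\Lambda$. We make the following assumption.
\begin{itemize}
\item[(H)] There is an invertible, measure preserving, ergodic map $\vartheta$ with $\C(x+e_1,\omega)=\C(x,\vartheta\omega)$ and $G^c(s+1,\omega)=G^c(s,\vartheta\omega)$. Almost surely, $\C_\eps$ H-converges locally in $\R^2$ to a constant matrix $\C_\h$.
\end{itemize}
Every $\Z^2$-periodic $\C$ with a $1$-periodic $G^c$ satisfies (H), the probability space being a point. By classical stochastic homogenization, so does every $\Z^2$-stationary composite which is ergodic under the horizontal shift.

\begin{theorem}\label{t.main}
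Assume {\rm(H)} and define the constant
$$
 \Geff=\sup_{n\ge1}\frac{\mathbb E\,S([0,n])}{n}\in(0,+\infty].
$$
Almost surely, for all $\Omega$, $\partial_D\Omega$, $L_0$, $g$ and $I$,
$$
 \lim_{\eps\to0}m_\eps(I)=\frac{\min_I\G_\h}{\Geff}.
$$
Consequently, for every $f$, the whole family $\ell_\eps$ converges, in the sense of Lemma \ref{l.evol}, to the Griffith evolution with energy release $f^2\G_\h$ and toughness $\Geff$. For periodic composites
\begin{equation}\label{e.cell}
 \Geff=S([0,1])=\nu([0,1])\,\esssup_{(0,1)}\frac{G^c}{q}.
\end{equation}
\end{theorem}

If $\Geff=+\infty$ the limit evolution is constantly equal to $L_0$.

\begin{proof}
{\bf I.} We first prove that almost surely, for all $0\le a<b$,
\begin{equation}\label{e.erg}
 \eps\,S([a/\eps,b/\eps])\to(b-a)\,\Geff .
\end{equation}
If a sequence of matrix fields converges a.e., the functions $h_a/h_a(a+1)$ converge in $H^1_{\rm loc}$, by compactness and uniqueness. Their images under $Z_{ab}$ then converge in energy. So the ratios $\nu(J)/\nu(J')$ depend continuously on $\C\in L^1_{\rm loc}$. Since rational intervals $J'$ suffice in \eqref{e.S}, $S(J)$ is measurable. By uniqueness again, $S(J+1,\omega)=S(J,\vartheta\omega)$.

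For integers $p<p'$ and $n\ge1$, superadditivity gives
$$
 n\,S([p,p'])\ge\sum_{i=p}^{p'-n}S([i,i+n]).
$$
By Birkhoff's theorem the lower limit in \eqref{e.erg} is at least $(b-a)\mathbb E\,S([0,n])/n$, for every $n$. This settles the case $\Geff=+\infty$. Otherwise Kingman's theorem \cite{K} and monotonicity give \eqref{e.erg} for $a=0$. The upper bound for $a>0$ follows from $S([a/\eps,b/\eps])\le S([0,b/\eps])-S([0,a/\eps])$.

\smallskip
{\bf II.} Fix $\omega$ for which \eqref{e.erg} and H-convergence hold. Let $h^\eps_s$, $\nu_\eps$, $q_\eps$, $k_\eps$, $S_\eps$ correspond to $\C_\eps$ and $G^c_\eps$, with $\nu_\eps([0,L])=1$. By scaling, $S_\eps(J)=\eps S(J/\eps)$. We claim that
\begin{equation}\label{e.leb}
 \limsup_{\eps\to0}\nu_\eps([a,b])\le c\,(b-a)\qquad\text{for }0\le a<b\le L .
\end{equation}
Indeed, $0\le h^\eps_a\le h^\eps_0$ and $h^\eps_0(L)\le c$ by \eqref{e.comp}. Along subsequences, $h^\eps_0$ and $h^\eps_a$ thus converge locally uniformly and weakly in $H^1_{\rm loc}$. A rotation by $\pi/2$ exchanges gradients and divergence free fields, so $\A_\eps$ H-converges to $\C_\h/\det\C_\h$. By Lemma \ref{l.h} the limits are $c_0\bar h$ and $c_a\bar h(\cdot-a)$, where $\bar h$ is homogeneous of degree $1/2$ and $\bar h(1)=1$. Comparing them at infinity we get $c_a\le c_0\le c$. Finally $\nu_\eps([a,b])\le c\,h^\eps_a(b)^2\to c\,c_a^2(b-a)$.

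\smallskip
{\bf III.} Let $J=[a,b]\subset I$. By Theorem \ref{t.fact}, $\G_\eps=k_\eps^2q_\eps$. Hence both $m_\eps(J)$ and $(\E_\eps(a)-\E_\eps(b))/S_\eps(J)$ lie between
$$
 \frac{\nu_\eps(J)}{S_\eps(J)}\min_Jk_\eps^2\qquad\text{and}\qquad\frac{\nu_\eps(J)}{S_\eps(J)}\max_Jk_\eps^2 .
$$
The oscillation of $k^2_\eps$ on $J$ is at most $c|J|^\alpha$, uniformly in $\eps$, and $S_\eps(J)\ge|J|/\Lambda$. By \eqref{e.erg}, \eqref{e.leb} and the convergence of the energies,
$$
 \limsup_{\eps\to0}\Big|\,m_\eps(J)-\frac1{\Geff\,|J|}\int_J\G_\h\,dl\,\Big|\le c|J|^\alpha .
$$
If $I$ is divided into finitely many intervals $J_i$, then $m_\eps(I)=\min_im_\eps(J_i)$. Refining the partition gives the limit of $m_\eps(I)$, and Lemma \ref{l.evol} applies.

\smallskip
{\bf IV.} In the periodic case, uniqueness gives $\nu(\cdot+1)=\beta\nu$ for some $\beta>0$. Then $\nu([n,2n])=\beta^n\nu([0,n])$, and $\beta=1$ since $\nu$ is doubling. Thus $S([0,n])=nS([0,1])$, which proves \eqref{e.cell}.
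\end{proof}

\begin{remark}
By \eqref{e.cell}, $\Geff\ge\int_0^1G^c$, with equality if and only if $\nu$ is a multiple of $G^c\,ds$. Every other periodic composite is strictly tougher than its average.
\end{remark}

\subsection{Explicit computation for laminates}

Consider the laminate of \cite{N}. For $0<x_1<\lambda$ we have $\C=\mathrm{diag}(\mu_{A,1},\mu_{A,2})$ and $G^c=G^c_A$. For $\lambda<x_1<1$ we have $\C=\mathrm{diag}(\mu_{B,1},\mu_{B,2})$ and $G^c=G^c_B$. The first case below is the result of \cite[\S1.8]{N}.

\begin{theorem}\label{t.lam}
If $\mu_{A,1}\mu_{A,2}=\mu_{B,1}\mu_{B,2}$ then
$$
 \Geff=\Big(\frac{\lambda}{\mu_{A,1}}+\frac{1-\lambda}{\mu_{B,1}}\Big)\max\{\mu_{A,1}G^c_A,\ \mu_{B,1}G^c_B\}.
$$
Otherwise $\Geff=+\infty$, and $\ell_\eps(t)\le L_0+\eps$ for every load and every time.
\end{theorem}

\begin{proof}
Let $y=(\phi(x_1),x_2)$ with $\phi'=\sqrt{\mu_2/\mu_1}$. In these variables $\A$ becomes the scalar $1/\mu$, where $\mu=\sqrt{\mu_1\mu_2}$. The construction of $\nu$ commutes with this change of variables. If $\mu$ is constant, $\nu$ is a multiple of $dy_1$. So $q$ is proportional to $\phi'=\mu/\mu_1$, and we use \eqref{e.cell}.

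Otherwise there is an interface $a\in[0,1)$ across which $\mu$ increases, from $\mu^-$ to $\mu^+$. Let $\beta\in(\frac12,1)$ solve $\tan^2(\beta\pi/2)=\mu^+/\mu^-$. In polar coordinates for $y$, centred at $\phi(a)$, set
$$
 h=r^\beta\cos(\beta\theta)\quad\text{if }|\theta|\le\tfrac\pi2,\qquad
 h=r^\beta\cot\big(\tfrac{\beta\pi}2\big)\sin\big(\beta(\pi-|\theta|)\big)\quad\text{if }\tfrac\pi2\le|\theta|\le\pi .
$$
Both $h$ and $\mu^{-1}\partial_\theta h$ are continuous at $\theta=\pm\pi/2$. So $h$ is a positive element of $\X_a$ near $a$, and $h_a\le c\,h$ there by Lemma \ref{l.bhp}(c). By \eqref{e.comp}, $\nu([a,a+d])\le c\,d^{2\beta}=o(d)$, and thus $S([0,1])=+\infty$. By Theorem \ref{t.fact} the right derivative of $\E_\eps$ vanishes at the points of $\eps(a+\Z)\cap[L_0,L)$. By \eqref{e.m}, $\ell_\eps$ cannot pass the first of them.
\end{proof}

\section{Plane-strain composites with horizontal crack}

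We keep the geometry and the definitions of \S\ref{s.evol}, with displacements in $\R^2$ and strain $e(u)$. As in \cite{N}, contact of the crack faces is neglected. Now $\C$ is a $\Z^2$-periodic measurable elasticity tensor, with the usual symmetries and with $\Lambda^{-1}|\xi|^2\le\C\xi:\xi\le\Lambda|\xi|^2$ for symmetric $\xi$. The toughness is $1$-periodic.

\subsection{Crack-tip fields and energy release}

Let $\HH_s(B)$ be the space of the $u\in H^1(B\setminus\Sigma_s;\R^2)$ such that $\int\C\nabla u:\nabla\varphi=0$ for all $\varphi\in H^1(B\setminus\Sigma_s;\R^2)$ vanishing near $\partial B$. Let $\HH_s(\R^2)$ consist of the functions which lie in $\HH_s(B)$ for every disc $B$. With discs centred at the tip, put
$$
 [u]_r=r^{-3/2}\min_{p\in\R^2}\|u-p\|_{L^2(B_r)}.
$$
Korn's inequality holds in a slit disc, which is a union of two overlapping Lipschitz domains. With Caccioppoli's inequality it gives
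\begin{equation}\label{e.cacc}
 \|\nabla u\|_{L^2(B_r)}\le c\,r^{1/2}[u]_{2r}\qquad\text{for }u\in\HH_s(B_{2r}).
\end{equation}

We recall the classical expansion at the tip for the constant tensor $\C_\h$, see e.g.\ \cite{CD}. For $\kappa\in\R^2$ there is a unique solution $U_\kappa$ in $\R^2\setminus\Sigma_0$ with traction-free faces, homogeneous of degree $1/2$, whose jump is $\kappa|x_1|^{1/2}$. For every traction-free solution $\bar u\in H^1(B_r\setminus\Sigma_0;\R^2)$ there is $\kappa$ with
\begin{equation}\label{e.exp}
 |\kappa|\le c[\bar u]_r,\qquad|\nabla(\bar u-U_\kappa)(x)|\le c\,(r|x|)^{-1/4}[\bar u]_r\quad\text{in }B_{r/2}.
\end{equation}
In particular $[\bar u-U_\kappa]_{\theta r}\le c\,\theta^{1/4}[\bar u]_r$ for $\theta\le1$. The field $U_\kappa$ depends continuously on the tensor, and $c$ is locally uniform in it.

Let $\kappa(l)$ be the intensity vector of $u_{l,\h}$. It is continuous in $[L_0,L)$, and its direction is the mode mixity. Irwin's formula reads $\G_\h(l)=Q_\h(\kappa(l))$, with $Q_\h$ a positive definite quadratic form. Every vector $\kappa$ occurs as some $\kappa(L_0)$: take $\partial_D\Omega=\partial\Omega$ and $g=U_\kappa(\cdot-L_0)$.

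The next lemma is proved in Appendix \ref{a.app}.

\begin{lemma}\label{l.W}
There are $c,\alpha>0$, depending only on $\Lambda$ and on the constant in \eqref{e.exp}, such that for every $s$:
\begin{itemize}
\item[(a)] $[u]_r\le c[u]_R$ for $u\in\HH_s(B_R(s))$ and $1\le r\le R$;
\item[(b)] for every $\kappa$ there is $W^s_\kappa\in\HH_s(\R^2)$ with $[W^s_\kappa-U_\kappa(\cdot-s)]_r\le c\,r^{-\alpha}|\kappa|$ for $r\ge1$.
\end{itemize}
\end{lemma}

By (a), $W^s_\kappa$ is unique up to additive constants. Hence it is linear in $\kappa$, and $W^{s+1}_\kappa=W^s_\kappa(\cdot-e_1)$.

\begin{lemma}\label{l.blow}
Let $\tilde u_{l,\eps}(y)=\eps^{-1/2}u_{l,\eps}(\eps y)$. For every $r\ge1$ and every $I$,
$$
 \sup_{l\in I}\big\|\nabla\tilde u_{l,\eps}-\nabla W^{l/\eps}_{\kappa(l)}\big\|_{L^2(B_r(l/\eps))}\to0\qquad\text{as }\eps\to0 .
$$
\end{lemma}

\begin{proof}
Let $l_\eps\to l$ in $I$. The monotone functions $\E_\eps$ converge uniformly on $I$, and $\|u_{l_\eps,\eps}-u_{l,\eps}\|^2_{L^2}\le c|\E_\eps(l_\eps)-\E_\eps(l)|$. So $u_{l_\eps,\eps}\to u_{l,\h}$ in $L^2(\Omega)$. Let $w_\eps=\tilde u_{l_\eps,\eps}-W^{l_\eps/\eps}_{\kappa(l_\eps)}$. For small $\rho>0$, Lemma \ref{l.W}, scaling and \eqref{e.exp} give
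$$
 \limsup_{\eps\to0}\,[w_\eps]_{2r}\le c\limsup_{\eps\to0}\,[w_\eps]_{\rho/\eps}=c\,[u_{l,\h}-U_{\kappa(l)}(\cdot-l)]_\rho\le c\rho^{1/4}.
$$
Let $\rho\to0$ and use \eqref{e.cacc}.
\end{proof}

Let $s<t$, $d=t-s$ and $B\supset B_{2d}(s)$. For $u\in\HH_s(B)$ and $u'\in\HH_t(B)$ define the crack closure integral
$$
 P(u,u')=-\tfrac12\int\C\nabla u:\nabla(\chi u')\,dx,
$$
where $\chi\in C^\infty_c(B)$ equals $1$ near $[s,t]$. By the equation for $u$, the integral does not depend on $\chi$. For the same reason it does not change if we subtract from $u'$ a rigid motion, or $u$ itself. Hence, by Korn's inequality,
\begin{equation}\label{e.P1}
 |P(u,u')|\le c\,\|e(u)\|_{L^2(B_{2d}(s))}\|e(u')\|_{L^2(B_{2d}(s))}.
\end{equation}
Suppose that $u$ and $u'$ are the minimizers, with tips $s$ and $t$, for the same boundary conditions. Then $(1-\chi)(u-u')$ and $\chi u$ are admissible variations for $u$, so
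\begin{equation}\label{e.P2}
 \E(s)-\E(t)=\tfrac12\int\C\nabla(u-u'):\nabla(u-u')=\tfrac12\int\C\nabla u:\nabla(u-u')=P(u,u').
\end{equation}
In this case we also have
\begin{equation}\label{e.P3}
 \|e(u-u')\|_{L^2}\le c\min\big\{\|e(u)\|_{L^2(B_{2d}(s))},\ \|e(u')\|_{L^2(B_{2d}(s))}\big\}.
\end{equation}
For the first bound, use \eqref{e.P2} and replace $u'$ by $u'-u$ in \eqref{e.P1}. For the second, note that $u$ is the admissible field with tip $s$ closest to $u'$ in energy, and compare it with $u'-\chi(u'-\varrho)$ for a suitable rigid motion $\varrho$.

\subsection{Effective toughness and homogenization of Griffith's criterion}

Define
\begin{equation}\label{e.cell2}
 m(\kappa)=\inf_{0\le s<t\le1}\frac{P(W^s_\kappa,W^t_\kappa)}{\int_s^tG^c},\qquad\Geff(\kappa)=\frac{Q_\h(\kappa)}{m(\kappa)},
\end{equation}
with $\Geff(\kappa)=+\infty$ if $m(\kappa)=0$. The function $\Geff$ depends only on the composite and on the direction of $\kappa$. Our regularity assumption is the following.
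\begin{itemize}
\item[(R)] There is $c$ such that $|P(u,u')|\le c\,(t-s)\|\nabla u\|_{L^2(B)}\|\nabla u'\|_{L^2(B)}$ whenever $s<t\le s+1$, $B=B_3(s)$, $u\in\HH_s(B)$ and $u'\in\HH_t(B)$.
\end{itemize}
By \eqref{e.P1} it has to be checked only for small $t-s$.

\begin{theorem}\label{t.plane}
For every periodic composite we have $m\ge0$ and
$$
 \limsup_{\eps\to0}m_\eps(I)\le\inf_{l\in I}m(\kappa(l)).
$$
If {\rm(R)} holds, or if $m\equiv0$, then $m$ is continuous and $m_\eps(I)\to\min_{l\in I}m(\kappa(l))$. In these cases the whole family $\ell_\eps$ converges, in the sense of Lemma \ref{l.evol}, to the Griffith evolution with energy release $f^2\G_\h$ and toughness $\Geff(\kappa(l))$.
\end{theorem}

\begin{proof}
In \eqref{e.m} it is enough to consider $a=\eps(j+s)$ and $b=\eps(j+t)$, with $j\in\Z$ and $0\le s<t\le1$. By \eqref{e.P2}, scaling, Lemma \ref{l.blow} and the continuity of $\kappa$,
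\begin{equation}\label{e.quot}
 \frac{\E_\eps(a)-\E_\eps(b)}{\int_a^bG^c_\eps}=\frac{P(\tilde u_{a,\eps},\tilde u_{b,\eps})}{\int_s^tG^c}=\frac{P(W^s_{\kappa(a)},W^t_{\kappa(a)})}{\int_s^tG^c}+o(1).
\end{equation}
For fixed $s$ and $t$, the error tends to zero uniformly in $j$, by \eqref{e.P1}. Letting $\eps j\to l$ we obtain the upper bound. We also obtain $m\ge0$, because every $\kappa$ occurs. This settles the case $m\equiv0$.

Under (R), the bilinear forms $P/\int_s^tG^c$ are uniformly bounded. So $m$ is continuous, and the error in \eqref{e.quot} is uniform in $s$ and $t$ as well. This gives the lower bound. We conclude by Lemma \ref{l.evol} with $\gamma=m\circ\kappa$.
\end{proof}

\subsection{Regular composites and horizontal layers}

\begin{proposition}\label{p.lip}
Assume that $\partial_1\C$ is bounded in a strip $\{|x_2|<r_0\}$, $r_0\le1$. Then {\rm(R)} holds and $m(\kappa)=\essinf_sQ_s(\kappa)/G^c(s)$, where
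\begin{equation}\label{e.J}
 Q_s(\kappa)=\int\C\nabla W^s_\kappa:(\partial_1W^s_\kappa\otimes\nabla\zeta)-\tfrac12\,\partial_1(\zeta\C)\nabla W^s_\kappa:\nabla W^s_\kappa\,dx
\end{equation}
and $\zeta\in C^\infty_c(B_{r_0}(s))$ equals $1$ near $s$. If $\C$ depends only on $x_2$, then $\G_\eps\to\G_\h$ uniformly on every $I$, and $\Geff(\kappa)=\esssup G^c$ for all $\kappa\ne0$.
\end{proposition}

\begin{proof}
Let $d=t-s$ be small and $\hat u(x)=u'(x+d\,\zeta(x)e_1)$. Then $\hat u$ is a solution with tip $s$ for a tensor $\hat\C$ with $|\hat\C-\C|\le c\,d$. Outside the support of $\zeta$ we have $\hat u=u'$ and $\hat\C=\C$. Choose $\chi=1$ near this support. By the equation for $u'$,
$$
 2P(u,u')=\int\C\nabla u':\nabla(\chi u)-\C\nabla u:\nabla(\chi u')\,dx .
$$
The integrand vanishes where $\chi=1$, so we may replace $u'$ by $\hat u$. The equations for $u$ and $\hat u$ then give $2P(u,u')=\int(\C-\hat\C)\nabla\hat u:\nabla u$, and (R) follows.

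Dividing by $d$ and letting $d\to0$ gives the usual volume formula for the energy release: $\G_\eps(l)$ equals the integral \eqref{e.J} with $s=l/\eps$ and $\tilde u_{l,\eps}$ in place of $W^s_\kappa$. By Lemma \ref{l.blow}, $\G_\eps(l)-Q_{l/\eps}(\kappa(l))\to0$ uniformly on $I$. Integrating and comparing with \eqref{e.quot}, we get $P(W^s_\kappa,W^t_\kappa)=\int_s^tQ_\sigma(\kappa)\,d\sigma$, and thus the formula for $m$.

If $\C$ depends only on $x_2$, then $Q_s$ does not depend on $s$. So $\G_\eps$ converges uniformly on $I$. Its limit is $\G_\h$ since the energies converge, and therefore $Q_s=Q_\h$.
\end{proof}

\subsection{Vertical layers}

Consider a vertical laminate of two isotropic materials. Let $\mu_A,\mu_B$ be the shear moduli and $\varkappa_A,\varkappa_B$ the Kolosov constants, that is, $3$ minus four times Poisson's ratio.

\begin{proposition}
If $\mu_A/\varkappa_A\ne\mu_B/\varkappa_B$, then $m\equiv0$, $\Geff\equiv+\infty$ and $\ell_\eps\le L_0+\eps$. Otherwise {\rm(R)} holds. In both cases the convergence in Theorem \ref{t.plane} takes place.
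\end{proposition}

\begin{proof}
Let the tip lie on an interface $s_0$, with material $1$ behind it and material $2$ ahead. Solutions have an expansion in singular functions \cite{NS}. By \cite{ZW,Bo}, both for symmetric and for antisymmetric fields, the exponents $z$ of the displacement with $0<\mathrm{Re}\,z<1$ are the zeros, with multiplicity, of
$$
 \Delta(z)=\cos\pi z+2az^2-\frac{a+b}2,\qquad a=\frac{\mu_1-\mu_2}{\mu_1+\mu_2\varkappa_1}<1,\qquad b=\frac{\mu_1\varkappa_2-\mu_2\varkappa_1}{\mu_1\varkappa_2+\mu_2}.
$$
For $0<x\le\frac12$ we have $\sin\pi x\ge2x$. Hence $\Delta'(x)<0$ and, for $y\ne0$,
$$
 y^{-1}\,\mathrm{Im}\,\Delta(x+iy)=-y^{-1}\sin\pi x\,\sinh\pi y+4ax\le(4a-2\pi)x<0 .
$$
Moreover $\Delta(\frac12)=-b/2$. So in the strip $0<\mathrm{Re}\,z\le\frac12$ there is no zero if $b<0$, and only the simple zero $\frac12$ if $b=0$. For a small fixed $r_0$ and $u\in\HH_{s_0}(B_{r_0}(s_0))$ it follows that
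\begin{equation}\label{e.dec}
 \|e(u)\|_{L^2(B_r(s_0))}\le c\,r^\beta\|e(u)\|_{L^2(B_{r_0}(s_0))}\qquad\text{for }r\le r_0,
\end{equation}
with some $\beta>\frac12$ if $b<0$, and with $\beta=\frac12$ if $b=0$.

If $\mu_A/\varkappa_A\neq\mu_B/\varkappa_B$, then $b<0$ at one interface $s_0\in[0,1)$. Let $l\in\eps(s_0+\Z)\cap I$. By \eqref{e.P2}, \eqref{e.P3} and \eqref{e.dec},
$$
 \E_\eps(l)-\E_\eps(l+\eps d)\le c\,\eps\,d^{2\beta}\qquad\text{for small }d .
$$
So $\ell_\eps$ cannot pass $l$. By Lemma \ref{l.blow} the constant is uniform as $\eps\to0$, and \eqref{e.quot} gives $m\equiv0$.

In the other case $b=0$ at every interface. By \eqref{e.P1}, condition (R) follows once we know that
$$
 \|e(u)\|_{L^2(B_r(s))}\le c\,r^{1/2}\|e(u)\|_{L^2(B_1(s))}\qquad\text{for all }s,\ r\le1,\ u\in\HH_s(B_1(s)).
$$
Normalize the last norm to be $1$. Let $d$ be the distance from $s$ to the closest interface $s_0$. If $d\ge r_0/4$, we use \eqref{e.exp} for the material at the tip. Otherwise let $u_0\in\HH_{s_0}(B_{r_0}(s_0))$ have the boundary values of $u$. By \eqref{e.P3}, $\|e(u_0)\|_{L^2}\le c$. By \eqref{e.P3} again and \eqref{e.dec}, $\|e(u-u_0)\|_{L^2}\le c\,d^{1/2}$. Together with \eqref{e.dec} for $u_0$, this proves the estimate for $r\ge d$. For $r<d$ it then follows from \eqref{e.exp} in $B_d(s)$.
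\end{proof}

\subsection{An example of dependence on the load}

\begin{proposition}\label{p.ex}
There is a smooth, periodic, pointwise isotropic tensor $\C$ such that, with $G^c\equiv1$,
$$
 \Geff(e_2)<\Geff(e_1)<+\infty .
$$
Here $\kappa=e_2$ is mode I and $\kappa=e_1$ is mode II.
\end{proposition}

\begin{proof}
We perturb the moduli, in the spirit of \cite{Gao}. Let $\C^0$ be constant and isotropic, with tip fields $U^0_\kappa$ and Irwin form $Q^0$. The classical formulas for these fields give, for some $c_0>0$,
$$
 Q^0(e_1)=Q^0(e_2),\qquad(\dv U^0_{e_2})^2=c_0\frac{1+\cos\theta}r,\qquad(\dv U^0_{e_1})^2=c_0\frac{1-\cos\theta}r .
$$
The $x_1$-derivatives of the last two functions at the point $(x,1)$ are $c_0F_+(x)$ and $c_0F_-(x)$, where
$$
 F_\pm(x)=-\frac{x}{(1+x^2)^{3/2}}\pm\frac{1-x^2}{(1+x^2)^2}.
$$
We have $F_-(0)=-1$ and $F_+\ge-\frac2{3\sqrt3}-\frac18>-0.52$. Take a mollifier $b\ge0$ with $\int b=1$, supported close to $(0,1)$, and let
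$$
 \Theta_\kappa(\sigma)=\int b(y)\,\partial_1(\dv U^0_\kappa)^2(y-\sigma e_1)\,dy .
$$
If the support is small enough, these functions are bounded, $\Theta_{e_2}\ge-0.6\,c_0$ in $\R$, and $\Theta_{e_1}\le-0.9\,c_0$ near $0$. For small $\delta,\rho>0$ set
$$
 \C(x)\xi:\xi=\C^0\xi:\xi+\delta\sum_{z\in\Z^2}b\Big(\frac{x-z}\rho\Big)(\mathrm{tr}\,\xi)^2 .
$$
As $\rho\to0$ we have $\C\to\C^0$ in $L^1_{\rm loc}$, $\C_\h\to\C^0$ and $Q_\h\to Q^0$. We claim that for $|\kappa|=1$
\begin{equation}\label{e.pert}
 \limsup_{\rho\to0}\ \sup_{|s|\le1/2}\big|Q_s(\kappa)-Q^0(\kappa)-\tfrac\delta2\Theta_\kappa(s/\rho)\big|\le c\,\delta^2 .
\end{equation}
By Proposition \ref{p.lip} the result follows, choosing first $\delta$ and then $\rho$ small.

Write $W=W^s_\kappa$ and $U=U^0_\kappa(\cdot-s)$. The constants of Lemma \ref{l.W} are uniform as $\rho\to0$. Hence every limit of $W(\cdot+s)$ is a solution for $\C^0$ which satisfies (b), and by uniqueness it equals $U^0_\kappa$ up to a constant. Since the coefficients converge strongly, $\|\nabla(W-U)\|_{L^2(B_1(s))}\to0$, uniformly in $s$.

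In \eqref{e.J} take $\zeta$ supported in $B_{1/8}(s)$. The terms containing $\nabla\zeta$ converge to $Q^0(\kappa)$. The remaining term is
\begin{equation}\label{e.rem}
 -\frac\delta2\int\zeta\,\partial_1\big(b(x/\rho)\big)(\dv W)^2\,dx,
\end{equation}
because only the inclusion contained in $B_{2\rho}(0)$ can meet $B_{1/3}(s)$. If this inclusion meets the support of $\zeta$, then $B_{2\rho}(0)\subset B_{1/6}(s)$. In this case let $w$ be the solution for $\C^0$ in $B_{1/3}(s)\setminus\Sigma_s$ with the values of $W$ on the circle. By \eqref{e.exp}, $|\nabla(w-U)|\le o(1)|x-s|^{-1/2}$ in $B_{1/6}(s)$. Therefore
$$
 \|\nabla U\|_{L^2(B_{2\rho}(0))}\le c\rho^{1/2},\qquad\|\nabla(w-U)\|_{L^2(B_{2\rho}(0))}=o(\rho^{1/2}).
$$
The energy estimate gives $\|e(W-w)\|_{L^2}\le c\,\delta\|\nabla w\|_{L^2(B_{2\rho}(0))}\le c\,\delta\rho^{1/2}$. So replacing $W$ by $U$ in \eqref{e.rem} produces an error of at most $c\,\delta^2+o(1)$. After an integration by parts, dropping $\zeta$ produces an error $O(\rho^2)$. By scaling, what remains is $\frac\delta2\Theta_\kappa(s/\rho)$. This proves \eqref{e.pert}.
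\end{proof}

\begin{remark}
For this composite the function \eqref{e.negri} is non-constant in $l$ for a suitable datum $g$. Indeed, for $l_1\neq l_2$ in $(L_0,L)$ the linear map $g\mapsto(\kappa(l_1),\kappa(l_2))$ is onto $\R^4$. To see this, recall that each component of $\kappa(l_i)$ is the work done on $g$ by the traction of a weight function. This is a solution for $\C_\h$ which vanishes on $\partial_D\Omega$ and is singular like $|x-l_i|^{-1/2}$. A linear relation among the four components would give a combination of weight functions with zero Cauchy data on $\partial_D\Omega$. By unique continuation it would vanish in $\Omega\setminus K_L$, and its singularities show that the relation is trivial.
\end{remark}

\appendix

\section{Homogenization in a slit disc}\label{a.app}

We prove Lemma \ref{l.W}. The scheme is that of \cite{AS}; see \cite{Shen} for the two-scale estimate and \cite{JRS} for scalar Dirichlet problems in sectors. After translating $\C$ we may assume $s=0$.

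\medskip
{\bf I.} We claim that there is $\alpha>0$ such that, for $r\ge1$:
\begin{itemize}
\item[1)] for $u\in\HH_0(B_{2r})$ there is a traction-free solution $\bar u$ for $\C_\h$ in $B_r\setminus\Sigma_0$ with $[u-\bar u]_r\le c\,r^{-\alpha}[u]_{2r}$;
\item[2)] for $\kappa\in\R^2$ there is $u\in\HH_0(B_r)$ with $[u-U_\kappa]_r\le c\,r^{-\alpha}|\kappa|$.
\end{itemize}
Rescale to $D=B_1\setminus\Sigma_0$, with $\eps=1/r$. Let $a_\eps$ and $a_0$ be the bilinear forms of $\C_\eps$ and $\C_\h$ on $D$, and let $V=\{\psi\in H^1(D;\R^2):\psi=0\text{ on }\partial B_1\}$. Let $N\xi$ be the periodic corrector for the matrix $\xi$. The field $\C(\xi+\nabla N\xi)-\C_\h\xi$ is divergence free with zero mean, so row by row it equals $\nabla^\perp M\xi$ with $M$ periodic. The $H^1$ norms of $N$ and $M$ on the cell are bounded in terms of $\Lambda$.

Fix $p>2$ and let $\varphi$ satisfy $\|\nabla\varphi\|_{L^p(D)}+\|\dv(\C_\h\nabla\varphi)\|_{L^2(D)}\le1$. Let $\Phi=\eta\nabla\varphi$, where the cut-off $\eta$ vanishes within distance $2\sqrt\eps$ of $\partial D$ and equals $1$ beyond distance $3\sqrt\eps$. By H\"older's inequality and interior regularity,
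$$
 \|\Phi-\nabla\varphi\|_{L^2}+\eps\|\nabla\Phi\|_{L^2}\le c\,\eps^\alpha .
$$
Let $\tilde\Phi$ be the mollification of $\Phi$ at scale $\eps$, and $\varphi_\eps=\varphi+\eps N(\cdot/\eps)\tilde\Phi$. Then
$$
 \C_\eps\nabla\varphi_\eps-\C_\h\nabla\varphi=(\C_\eps-\C_\h)(\nabla\varphi-\tilde\Phi)+\nabla^\perp\big(\eps M(\cdot/\eps)\tilde\Phi\big)+O\big(\eps(|N|+|M|)(\cdot/\eps)\,|\nabla\tilde\Phi|\big).
$$
The middle term is orthogonal to gradients, since $\tilde\Phi$ has compact support in $D$. For periodic $F$ we have $\|F(\cdot/\eps)\tilde\Phi\|_{L^2}\le c\|F\|_{L^2((0,1)^2)}\|\Phi\|_{L^2}$, and likewise for $\nabla\Phi$. Hence $\|\varphi_\eps-\varphi\|_{L^2}\le c\,\eps$ and
\begin{equation}\label{e.two}
 |a_\eps(\varphi_\eps,\psi)-a_0(\varphi,\psi)|\le c\,\eps^\alpha\|\nabla\psi\|_{L^2(D)}\qquad\text{for all }\psi\in H^1(D;\R^2).
\end{equation}

For 2), take $\varphi=U_\kappa$, whose gradient is in $L^3(D)$, and let $u\in U_\kappa+V$ be the solution for $\C_\eps$. Testing \eqref{e.two} with $u-\varphi_\eps\in V$ gives $\|u-\varphi_\eps\|_{H^1}\le c\,\eps^\alpha|\kappa|$.

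For 1), let $\bar u\in u+V$ be the solution for $\C_\h$. Let $\varphi\in V$ solve $a_0(\varphi,\psi)=\int(u-\bar u)\cdot\psi$ for all $\psi\in V$. By Meyers' estimate, $\|\nabla\varphi\|_{L^p}\le c\|u-\bar u\|_{L^2}$ for some $p>2$. Since $\varphi_\eps\in V$, \eqref{e.two} gives
$$
 \|u-\bar u\|^2_{L^2}=a_0(\varphi,u)=a_0(\varphi,u)-a_\eps(\varphi_\eps,u)\le c\,\eps^\alpha\|u-\bar u\|_{L^2}\|\nabla u\|_{L^2(D)},
$$
and we conclude by \eqref{e.cacc}.

\medskip
{\bf II.} Let $u\in\HH_0(B_R)$ and $\Psi(r)=\min_\kappa[u-U_\kappa]_r$, with minimizer $\kappa_r$. Note that $[U_\kappa]_r\simeq|\kappa|$ does not depend on $r$. For $2\le r\le R$ take $\bar u$ from 1) in $B_{r/2}$, and apply \eqref{e.exp} to $\bar u-U_{\kappa_r}$. For a small fixed $\theta$ we obtain
$$
 \Psi(\theta r)\le\tfrac12\Psi(r)+c\,r^{-\alpha}[u]_r .
$$
By the triangle inequality, $|\kappa_{\theta r}-\kappa_r|\le c\,\Psi(r)$.

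Consider the radii $r_j=\theta^jR\ge r_*$, where $r_*\ge2$ is to be chosen, and let $Y=\max_j[u]_{r_j}$. Summing the first inequality gives $\sum_{i\le j}\Psi(r_i)\le2\Psi(R)+c\,r_j^{-\alpha}Y$. By the second,
$$
 [u-U_{\kappa_R}]_{r_j}\le c\,\Psi(R)+c\,r_j^{-\alpha}Y .
$$
In particular $Y\le c[u]_R+c\,r_*^{-\alpha}Y$, so $Y\le c[u]_R$ for a large fixed $r_*$. Every $r\in[1,R]$ is comparable to some $r_j\ge r$, or to $R$ if $R<r_*$. Therefore
\begin{equation}\label{e.fin}
 [u-U_{\kappa_R}]_r\le c\,\Psi(R)+c\,r^{-\alpha}[u]_R\qquad\text{for }1\le r\le R,
\end{equation}
which implies (a).

Finally, let $u$ be given by 2) in $B_R$. Then $\Psi(R)+|\kappa_R-\kappa|\le cR^{-\alpha}|\kappa|$, and \eqref{e.fin} gives $[u-U_\kappa]_r\le c\,r^{-\alpha}|\kappa|$ for $1\le r\le R$. By \eqref{e.cacc}, after subtracting constants, a subsequence converges as $R\to\infty$ to a field $W^0_\kappa$ which satisfies (b). \qed

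\end{document}
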